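\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\Arg}{{\rm Arg}\,}
\newcommand{\wt}{\widetilde}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Uniqueness of simultaneous reconstruction of general memory kernels, space- and time-dependent sources and initial states in subdiffusion equations from single local measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A diffusion equation with a general completely monotone memory kernel is considered. The state is produced by an unknown source $f(t,x)$ and an unknown initial state, and is measured in an arbitrarily small space-time window after the source has stopped. It is proved that this measurement determines the kernel up to a constant factor, even if the domain and the elliptic operator are unknown. The assumptions are that three eigenvalues are excited and that the Laplace symbol of the kernel is not a convergent Puiseux series at the origin. In a known medium the source and the initial state are determined too. If they are nonnegative, then the domain and an analytic diffusivity and potential can be added to the unknowns. If the kernel and the medium are known, then the spatial Taylor series of one snapshot, taken at one point away from the excitation, determines the whole source. Counterexamples show that the condition on the kernel cannot be omitted. For derivatives of distributed order it is necessary and sufficient for the uniqueness of the source.
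\end{abstract}

\section{Introduction}

Subdiffusion is modelled by equations of the form
$$
\partial_t\big(k*(u-\varphi)\big)+Au=f,
$$
where $A$ is an elliptic operator, $\varphi$ is the initial state and $k$ is a memory kernel \cite{Koch}. The power function $t^{-\alpha}/\Gamma(1-\alpha)$ gives the Caputo derivative. Other kernels give multi-term, distributed order and multi-rate models. In a passive experiment the observer controls neither $f$ nor $\varphi$, and usually does not know the law of the memory.

In equations without memory, a general source $f(t,x)$ cannot be found from remote measurements. If the differential operator is applied to a test function, then the result is a source that does not radiate \cite{BC}. The same construction works for fractional equations when the source may act during the whole observation \cite{KSXY}. For this reason, most uniqueness theorems concern sources of a special form, such as $g(t)h(x)$.

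Memory becomes useful when the source is switched off before the measurement. Kinash and Janno \cite{KJ} showed that a function and its fractional derivative in a late time interval determine the past of this function. Late data were used to recover factors of separated sources in \cite{JK,KLY,Yam,YLL}, and an irrational order proved to be more informative than a rational one \cite{AY,CJKL,JK}. A time-dependent source factor can also be found from the final state in the whole domain \cite{J20}.

The closest result to ours is due to Janno \cite{J26}. He proved that for a Caputo derivative of a known irrational order, in a known homogeneous medium, a late boundary flux determines a general source and the initial state. The proof continues $s^\alpha$ over infinitely many branches and uses the density of an irrational rotation to create an additional variable. It therefore needs an exact power law that is given in advance.

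Recovery of the memory law has been studied separately. The order of a Caputo derivative can be found in an unknown medium \cite{JinKian1}, or together with a temporal source factor \cite{AY}. The weight of a distributed order derivative was recovered in a known medium \cite{RZ}, and the bounds of its support in an unknown medium \cite{JinKian2}. General kernels were recovered in the presence of an unknown history in \cite{J24}, where the observer generates an additional source.

In this paper we treat the kernel and the general source together. We call a kernel {\it exceptional} if its symbol $m(s)=s(\mathcal Lk)(s)$ is, near $s=0$, a convergent power series in some root $s^{1/n}$. For non-exceptional kernels we prove the following.
\begin{itemize}
\item A late local measurement determines $f(t,x)$ and $\varphi$ (Theorem \ref{T1}). For instance, it suffices that $k(t)\sim Ct^{-\alpha}$ as $t\to\infty$ with an irrational $\alpha$. Distributed order derivatives with an integrable weight need no arithmetic assumption.
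\item If $f$ and $\varphi$ vanish near a point $x_0$, then they are determined by the Taylor series of $u(T,\cdot)$ at $x_0$ for a single late time $T$ (Theorem \ref{T2}).
\item A late interior measurement determines $k$ up to a constant factor when the domain, the operator, the source and the initial state are all unknown, provided three eigenvalues are excited. We also describe exactly what else the measurement contains (Theorem \ref{T3}). This is the main result. It implies the simultaneous uniqueness of $k,f,\varphi$ in a known medium and, for nonnegative excitations, of $k,f,\varphi$, the domain and two analytic coefficients (Corollary \ref{C1}).
\item Heterogeneous wave equations that are damped by such a kernel have no non-radiating sources of finite duration (Theorem \ref{T4}).
\end{itemize}
In the opposite direction, every algebraic symbol admits invisible sources, and in an unknown medium even the orders $1/3$ and $2/3$ can produce the same data (Theorem \ref{T5}).

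The idea of freeing an additional variable comes from \cite{J26}. A general symbol need not have other branches, so we obtain this variable in a different way. The data place the real curve $(m(s),s)$ in a complex analytic set. By Puiseux's theorem, this set cannot be one-dimensional. For two unknown symbols $m$ and $\wt m$ the same argument gives a surface in $\C^3$. We show that its sections are graphs of M\"obius maps, and that the discreteness of the spectra forces $\wt m=cm$.

To our knowledge, neither a general source for a general kernel, nor a general kernel in the presence of an unknown general source, has been recovered from a passive local measurement before. The results concern uniqueness only. Outside the distributed order family, we do not classify the kernels that are exceptional but not algebraic (see Remark 1).

\section{Formulation of problems}

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected open set with a smooth boundary and
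\begin{equation}\label{A}
Aw=-\frac1\rho\sum_{i,j=1}^N\partial_i(a_{ij}\partial_jw)+qw .
\end{equation}
The coefficients are real and belong to $C^\infty(\overline\Omega)$. We assume that $\rho>0$, $q\ge0$ and $(a_{ij})$ is symmetric and positive definite in $\overline\Omega$. The direct problem is
\begin{equation}\label{eq}
\partial_t\big(k*(u-\varphi)\big)+Au=f\;\;\mbox{in }(0,\infty)\times\Omega,\qquad u=0\;\;\mbox{on }(0,\infty)\times\partial\Omega,
\end{equation}
where $k*v(t)=\int_0^tk(t-\tau)v(\tau)d\tau$. The kernel belongs to the class $\KK$ of locally integrable completely monotone functions with $k(0+)=\infty$ and $k(\infty)=0$. A number $t_0>0$ is fixed, and we always assume that
\begin{equation}\label{fphi}
\varphi\in L_2(\Omega),\qquad f\in L_2((0,\infty)\times\Omega),\qquad f(t,\cdot)=0\;\mbox{ for }t>t_0 .
\end{equation}
A collection $\CC=(\Omega,A,k,f,\varphi)$ with these properties is called a {\it configuration}.

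Let $\omega$ be an open ball with $\overline\omega\subset\Omega$, let $\Gamma$ be a nonempty relatively open subset of $\partial\Omega$, and let $I\subset(t_0,\infty)$ be a nonempty open interval. All three may be arbitrarily small. The observation operator $\Phi$ is either of
\begin{equation}\label{Phi}
\Phi w=w|_\omega,\qquad \Phi w=\frac{\partial w}{\partial\nu}\Big|_\Gamma ,
\end{equation}
where $\nu$ is the outer normal. We study three inverse problems.

\medskip\noindent
IP1: Let $\Omega$, $A$, $k$ be known. Find $f$ and $\varphi$ from $\Phi u(t,\cdot)$, $t\in I$.

\medskip\noindent
IP2: Let $\Omega$, $A$, $k$ be known, $T>t_0$, and let $f$, $\varphi$ vanish for $x$ in a neighbourhood of $x_0\in\Omega$. Find $f$ and $\varphi$ from the derivatives $\partial_x^\beta u(T,x_0)$, $|\beta|\ge0$.

\medskip\noindent
IP3: Let the whole configuration be unknown. Find $k$, and all other available information about $\CC$, from $u|_{I\times\omega}$.

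\medskip
In IP3 there is an obvious ambiguity: for $c>0$ the configuration $(\Omega,cA,ck,cf,\varphi)$ has the same state as $\CC$.

Section 3 describes the spaces and the kernels, and Section 4 treats the direct problem. The uniqueness theorems are proved in Section 5 and the counterexamples are given in Section 6.

\section{Functional spaces and kernels}

Let $\HH=L_2(\Omega;\rho\,dx)$, with the norm $\|\cdot\|$. The operator $A$ with the domain $D(A)=H^2(\Omega)\cap H_0^1(\Omega)$ is self-adjoint in $\HH$. Its spectrum $\sigma(A)$ is discrete and has a least element $\lambda_1>0$. We denote by $P_\lambda$ the orthogonal projector onto $\ker(A-\lambda)$, so that $P_\lambda=0$ for $\lambda\notin\sigma(A)$.

By Aronszajn's theorem \cite{Aron}, a solution of $Aw=\lambda w$, $\lambda\in\R$, in a connected open set is zero if it vanishes to infinite order at one point. Consequently, for both operators \eqref{Phi},
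\begin{equation}\label{ucp}
\mbox{$\Phi$ is injective on every eigenspace of $A$.}
\end{equation}
In the boundary case one first extends the eigenfunction by zero across $\Gamma$.

By Bernstein's theorem \cite{SSV}, the kernels in $\KK$ are the functions $k(t)=\int e^{-rt}d\mu(r)$, where $\mu$ is a positive measure on $(0,\infty)$ of infinite mass with $\int(1+r)^{-1}d\mu(r)<\infty$. The symbol
$$
m(s)=s(\mathcal Lk)(s)=\int\frac{s}{s+r}\,d\mu(r),
$$
where $\mathcal L$ is the Laplace transform, is holomorphic in $\C\setminus(-\infty,0]$. We fix the notation
$$
\theta=\tfrac{3\pi}4,\qquad S=\{s:\ |s|\ge1,\ |\Arg s|\le\theta\},\qquad M(s)=\max\{1,e^{-t_0\re s}\}.
$$

\begin{lemma}\label{Lm}
Let $k\in\KK$.
\begin{description}
\item{\rm (i)} On $(0,\infty)$ the derivative $m'$ is positive and decreasing. Moreover, $m(0+)=0$, $m(\infty)=\infty$ and $m(s)=o(s)$ as $s\to\infty$.
\item{\rm (ii)} If $s\notin\R$, then $\Arg m(s)$ lies strictly between $0$ and $\Arg s$.
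\item{\rm (iii)} $\cos(\theta/2)\,m(|s|)\le|m(s)|\le m(|s|)/\cos(\theta/2)$ for $s\in S$.
\end{description}
\end{lemma}

\noindent{\it Proof}. Part (i) follows from $m'(s)=\int r(s+r)^{-2}d\mu(r)$ and the monotone and dominated convergence theorems. The integrand $s/(s+r)$ has the property stated in (ii), hence so does $m$. For (iii) we use (ii) for the integrand and the elementary inequality
\begin{equation}\label{sec}
\Big|\int h\Big|\ge\cos(\theta/2)\int|h|,
\end{equation}
valid for integrals and sums of functions $h$ with values in an angle of opening $\theta$. It gives the lower bound directly. It also gives $|s+r|\ge\cos(\theta/2)(|s|+r)$, which implies the upper bound. \hfill$\Box$

\medskip\noindent
{\bf Definition.} A kernel $k\in\KK$ is {\it exceptional} if there are $n\in\N$ and a function $g$, holomorphic near $0$, such that $m(s)=g(s^{1/n})$ for all small $s>0$.

\medskip
This is a strong restriction on the behaviour of $k$ at large times.

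\begin{lemma}\label{Lex}
A kernel $k\in\KK$ is non-exceptional in each of the following cases.
\begin{description}
\item{\rm (i)} $k(t)=t^{-\alpha}\ell(t)$, where $0\le\alpha<1$ and $\ell$ is slowly varying at infinity, and either $\alpha$ is irrational or $\ell$ has no finite positive limit at infinity.
\item{\rm (ii)} $k$ is a kernel of distributed order,
\begin{equation}\label{dist}
k(t)=\int_{(0,1)}\frac{t^{-\alpha}}{\Gamma(1-\alpha)}\,db(\alpha),
\end{equation}
where $b\ne0$ is a finite positive measure, and $b$ is not concentrated on finitely many rational points.
\item{\rm (iii)} $\mu$ is not absolutely continuous on any interval $(0,\varepsilon)$. An example is $k(t)=\sum_jc_je^{-r_jt}$ with $c_j,r_j>0$ and $\inf r_j=0$.
\end{description}
\end{lemma}

\noindent{\it Proof}. Suppose that $m(s)=g(s^{1/n})$ for small $s>0$.

(i) Then $m(s)\sim Cs^{j/n}$ as $s\to0$ with some $C>0$, $j\in\N$. On the other hand, Karamata's theorem gives $m(s)\sim\Gamma(1-\alpha)s^\alpha\ell(1/s)$. Hence $\alpha=j/n$ and $\ell$ has a finite positive limit, a contradiction.

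(ii) The entire function $\int e^{\alpha\zeta}db(\alpha)$ equals $g(e^{\zeta/n})$ in a left half-plane, so it has the period $2\pi in$. Thus the measure $(e^{2\pi in\alpha}-1)db(\alpha)$ has zero Laplace transform, and $b$ is concentrated on the points $j/n$, a contradiction.

(iii) The function $\int(s+r)^{-1}d\mu(r)=g(s^{1/n})/s$ extends continuously from the upper half-plane to some interval $(-\varepsilon,0)$. By the Stieltjes inversion formula, $\mu$ has a density on $(0,\varepsilon)$, a contradiction. \hfill$\Box$

\section{Direct problem}

By a solution of \eqref{eq} we mean a function $u$ such that $e^{-\sigma t}u\in L_2((0,\infty);\HH)$ for all $\sigma>0$ and
\begin{equation}\label{weak}
k*P_\lambda(u-\varphi)+1*(\lambda P_\lambda u-P_\lambda f)=0,\qquad\lambda\in\sigma(A).
\end{equation}
We write $U=\mathcal Lu$ and $F=\mathcal Lf$. By \eqref{fphi}, $F$ is entire and $\|F(s)\|\le CM(s)$.

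For $R\ge1$ and $\pi/2<\vartheta\le\theta$, let $\gamma(R,\vartheta)$ be the contour formed by the arc $|s|=R$, $|\Arg s|\le\vartheta$, and the rays $|s|\ge R$, $\Arg s=\pm\vartheta$. It runs from the lower ray to the upper one. We put $\gamma=\gamma(1,\theta)$.

\begin{lemma}\label{Ldir}
For every configuration, \eqref{eq} has a unique solution. Its Laplace transform
\begin{equation}\label{U}
U(s)=(m(s)+A)^{-1}\Big(F(s)+\frac{m(s)}s\varphi\Big)
\end{equation}
is holomorphic in $\C\setminus(-\infty,0]$ with values in $D(A)$, and $\|AU(s)\|\le CM(s)$ in $S$. For $t>t_0$ we have
\begin{equation}\label{contour}
u(t)=\frac1{2\pi i}\int_\gamma e^{st}U(s)\,ds,
\end{equation}
and $u$ is real analytic on $(t_0,\infty)$ with values in $D(A)$. If $\Phi u(t)=0$ for $t\in I$, then $\Phi U$ extends to an entire function.
\end{lemma}

\noindent{\it Proof}. The relations \eqref{weak} are equivalent to \eqref{U} for $\re s>0$. In this half-plane $\re m\ge0$, so the right-hand side of \eqref{U} is bounded in norm by $\|F(s)\|/\lambda_1+\|\varphi\|/|s|$. The Paley--Wiener theorem gives the existence and uniqueness.

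The holomorphic extension of $U$ follows from Lemma \ref{Lm} (ii). For $s\in S$ and $\lambda>0$, \eqref{sec} gives
\begin{equation}\label{res}
|m(s)+\lambda|\ge\cos(\theta/2)(|m(s)|+\lambda).
\end{equation}
Since $m(s)/s$ is bounded in $S$, we obtain the estimate of $AU$.

The function $v=1*1*u$ equals $\frac1{2\pi i}\int_{\re s=1}e^{st}s^{-2}U(s)ds$. Hence it is continuous and exponentially bounded with values in $D(A)$. For $t>t_0$ the line of integration can be deformed to $\gamma$, where the integrand decays exponentially. Differentiating twice we obtain \eqref{contour} and the analyticity.

If $\Phi u=0$ in $I$, then $\Phi u=0$ in $(t_0,\infty)$, so $\Phi v$ is an affine function of $t$ there. Therefore $\Phi U=s^2\mathcal L(\Phi v)$ is entire. \hfill$\Box$

\section{Uniqueness for inverse problems}

\subsection{Preliminary results}

We replace $m(s)$ in \eqref{U} by an independent variable $z$ and define
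\begin{equation}\label{V}
V(z,s)=(z+A)^{-1}\big(sF(s)+z\varphi\big)=\varphi+\sum_{\lambda\in\sigma(A)}\frac{Q_\lambda(s)}{z+\lambda},
\end{equation}
where
\begin{equation}\label{Q}
Q_\lambda(s)=sP_\lambda F(s)-\lambda P_\lambda\varphi .
\end{equation}
Thus $V(m(s),s)=sU(s)$. The function $V$ is holomorphic with values in $D(A)$ in the connected set $\{(z,s):-z\notin\sigma(A)\}$, which contains the origin. Its residue at $z=-\lambda$ is the entire function $Q_\lambda(s)$.

We say that $\lambda$ is {\it excited} if $P_\lambda\varphi\ne0$ or $P_\lambda f\ne0$. Since $Q_\lambda(0)=-\lambda P_\lambda\varphi$, this is equivalent to $Q_\lambda\not\equiv0$.

\begin{lemma}\label{Lexc}
If $(f,\varphi)\ne(0,0)$ and both functions vanish for $x$ in a nonempty open set $O\subset\Omega$, then infinitely many eigenvalues are excited.
\end{lemma}

\noindent{\it Proof}. Suppose that the set $\Lambda$ of excited eigenvalues is finite, and let $h$ be $\varphi$ or $F(s)$. For $\lambda\in\Lambda$, apply the differential operator $\prod_{\lambda'\in\Lambda\setminus\{\lambda\}}(A-\lambda')$ to $h=\sum_{\lambda'\in\Lambda}P_{\lambda'}h$ in $O$. This gives $P_\lambda h=0$ in $O$, hence $P_\lambda h=0$ by \eqref{ucp}. So $f=0$ and $\varphi=0$, a contradiction. \hfill$\Box$

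\medskip
We will use the following classical facts about complex analytic sets \cite{Chirka}. The common zero set of any family of holomorphic functions in a ball is an analytic set. An analytic set is a locally finite union of its irreducible components, and each component is a closed analytic set of pure dimension. Finally, near any of its points, a set of pure dimension one is a finite union of branches that meet only at this point. Each branch is a homeomorphic holomorphic image of a disc (the Puiseux parametrization).

\begin{lemma}\label{Lkey}
Let $k$ be non-exceptional and let $X$ be an analytic subset of a ball $B\subset\C^d$, $d\ge2$, centred at $0$. Let $p:(0,\varepsilon)\to X$ be a real analytic curve such that $p_1(s)=m(s)$, $p_d(s)=s$ and $p(s)\to0$ as $s\to0$. Then $X$ has dimension at least two at every point $p(s)$.

In particular, if a function with values in a Banach space is holomorphic in a connected neighbourhood of $0\in\C^2$ and vanishes at $(m(s),s)$ for all small $s>0$, then it vanishes identically.
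\end{lemma}

\noindent{\it Proof}. There are at most countably many irreducible components, so one of them, $X_0$, contains $p(s)$ for uncountably many $s$. The set $p^{-1}(X_0)$ is closed and is locally the zero set of real analytic functions. Since it is not discrete, it is the whole interval. As $X_0$ is closed in $B$, we have $0\in X_0$. Clearly $\dim X_0\ge1$.

Suppose that $\dim X_0=1$. Since $p(s)\ne0$, for small $s$ the curve stays in one branch $\tau\mapsto(g_1(\tau),\dots,g_d(\tau))$ of $X_0$ at $0$, where all $g_j(0)=0$. The function $g_d$ is not constant. After a holomorphic change of the parameter, $g_d(\tau)=\tau^n$. The parameter of $p(s)$ is then a continuous $n$-th root of $s$, so it equals $\zeta s^{1/n}$ with a fixed root of unity $\zeta$. Thus $m(s)=g_1(\zeta s^{1/n})$, which is excluded. Hence $\dim X_0\ge2$.

For the last assertion take $d=2$ and let $X$ be the zero set of the function in a small ball. An analytic subset of dimension two fills this ball. \hfill$\Box$

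\medskip
The next lemma is needed for IP2 only. It holds for exceptional kernels too, and is proved in the Appendix.

\begin{lemma}\label{Lmom}
Let $k\in\KK$ and $T>t_0$. Let $h$ be holomorphic in $\C\setminus(-\infty,0]$ and $|h(s)|\le C|s|^nM(s)$ in $S$ for some $n\in\N$. If
\begin{equation}\label{mom}
\int_\gamma e^{sT}m(s)^jh(s)\,ds=0,\qquad j=0,1,2,\dots,
\end{equation}
then $h=0$.
\end{lemma}

\subsection{Uniqueness for IP1}

The problems IP1 and IP2 are linear, so it suffices to consider zero data.

\begin{theorem}\label{T1}
Let $u$ be the state of a configuration with a non-exceptional kernel and let $\Phi$ be one of the operators \eqref{Phi}. If $\Phi u(t,\cdot)=0$ for $t\in I$, then $f=0$, $\varphi=0$ and $u=0$.
\end{theorem}

\noindent{\it Proof}. By Lemma \ref{Ldir}, $E(s)=s\Phi U(s)$ is entire. The function $\Phi V(z,s)-E(s)$ vanishes at $(m(s),s)$ for $s>0$. By Lemma \ref{Lkey} it vanishes identically. Taking the residue at $z=-\lambda$ we obtain $\Phi Q_\lambda(s)=0$, and \eqref{ucp} gives $Q_\lambda\equiv0$. Thus no eigenvalue is excited. \hfill$\Box$

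\medskip\noindent
{\bf Remark 1.} Some exceptional kernels have the same property, because of a singularity of $m$ away from the origin. For the tempered kernel $e^{-t}t^{-\alpha}/\Gamma(1-\alpha)$ we have $m(s)=s(s+1)^{\alpha-1}$. Continuing around $s=-1$, in the manner of \cite{J26}, we see that $\Phi V(z,s)-E(s)$ vanishes at $z=e^{2\pi ij\alpha}m(s)$, $j\in\N$. For irrational $\alpha$ these points are dense in a circle. Hence Theorem \ref{T1}, and with it Theorem \ref{T2} below, remains valid in this case.

\subsection{Uniqueness for IP2}

\begin{theorem}\label{T2}
Let $u$ be the state of a configuration with a non-exceptional kernel. Let $f=0$ in $(0,t_0)\times\omega$, $\varphi=0$ in $\omega$, $x_0\in\omega$ and $T>t_0$. Then $u(T,\cdot)$ is smooth in $\omega$. If
\begin{equation}\label{flat}
\partial_x^\beta u(T,x_0)=0\quad\mbox{for all multi-indices $\beta$},
\end{equation}
then $f=0$, $\varphi=0$ and $u=0$.
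\end{theorem}

\noindent{\it Proof}. We generate moments by applying powers of $A$ in the source-free region. A similar device is used in the fractional Calder\'on problem \cite{FGKU}. By \eqref{U},
\begin{equation}\label{loc}
A^jU(s)=(-m(s))^jU(s)\quad\mbox{in }\omega,\qquad j\ge0.
\end{equation}
Let $\omega'$ be a ball with $x_0\in\omega'\Subset\omega$. The interior elliptic estimate for $A^j$ and Lemmas \ref{Lm}, \ref{Ldir} give
$$
\|U(s)\|_{H^{2j}(\omega')}\le C_j(1+|m(s)|)^j\|U(s)\|\le C_j'|s|^jM(s),\qquad s\in S .
$$
The first inequality holds in all of $\C\setminus(-\infty,0]$, so $U$ is holomorphic there with values in every $H^{2j}(\omega')$. By the Sobolev embedding, \eqref{contour} can be differentiated with respect to $x\in\omega'$ any number of times, and $h_\beta(s)=\partial_x^\beta U(s,x_0)$ satisfies the growth condition of Lemma \ref{Lmom}. From \eqref{loc} and \eqref{flat} we obtain
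$$
\frac{(-1)^j}{2\pi i}\int_\gamma e^{sT}m(s)^jh_\beta(s)\,ds=\partial_x^\beta A^ju(T,x_0)=0,\qquad j\ge0.
$$
Lemma \ref{Lmom} yields $h_\beta=0$ for all $\beta$. Thus, for $s>0$, the function $U(s)$ solves $AU=-m(s)U$ in $\omega$ and vanishes to infinite order at $x_0$. By Aronszajn's theorem, $U(s)=0$ in $\omega$. Hence $u=0$ in $(0,\infty)\times\omega$, and Theorem \ref{T1} applies. \hfill$\Box$

\medskip
The assumption on the supports cannot be dropped. If $\varphi=0$ and $f=g(t)e(x)$ with an eigenfunction $e$, then $u(T,\cdot)=0$ is only one linear condition on $g$.

\subsection{Uniqueness for IP3}

Objects that belong to a second configuration are marked by a tilde. The two domains both contain $\overline\omega$. No relation between $A$ and $\wt A$ is assumed, not even in $\omega$.

\begin{theorem}\label{T3}
Let $\CC$ be a configuration with a non-exceptional kernel and at least three distinct excited eigenvalues. Let $\wt\CC$ be an arbitrary configuration. Then
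\begin{equation}\label{same}
u=\wt u\quad\mbox{in }I\times\omega
\end{equation}
if and only if there is a constant $c>0$ such that $\wt k=ck$ and, for all $\lambda>0$ and almost all $t\in(0,t_0)$,
\begin{equation}\label{spec}
\wt P_{c\lambda}\wt\varphi=P_\lambda\varphi,\qquad \wt P_{c\lambda}\wt f(t,\cdot)=cP_\lambda f(t,\cdot)\qquad\mbox{in }\omega .
\end{equation}
\end{theorem}

By Lemma \ref{Lexc}, the assumption on the eigenvalues holds for every nonzero excitation that vanishes in some open part of $\Omega$.

\medskip\noindent{\it Proof}. If $\wt k=ck$ and \eqref{spec} holds, then the eigenfunction expansions of $U$ and $\wt U$ given by \eqref{U} agree in $\omega$ term by term. This proves the sufficiency.

Assume \eqref{same}. By analyticity, $u=\wt u$ in $(t_0,\infty)\times\omega$. Hence $E(s)=s(U(s)-\wt U(s))|_\omega$ is an entire function with values in $L_2(\omega)$. In the rest of the proof all functions of $x$ are restricted to $\omega$.

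\smallskip
{\it Step 1. An analytic set.} Let $B\subset\C^3$ be a ball centred at $0$ of radius less than $\lambda_1$ and $\wt\lambda_1$. The set
$$
X=\{(z,w,s)\in B:\ V(z,s)=\wt V(w,s)+E(s)\}
$$
is analytic and contains the curve $p(s)=(m(s),\wt m(s),s)$, $0<s<\varepsilon$, if $\varepsilon$ is small. By Lemma \ref{Lkey}, $X$ has dimension at least two at each $p(s)$.

By \eqref{V}, $z(V-\varphi)=sF-AV$ and $w(\wt V-\wt\varphi)=s\wt F-\wt A\wt V$. Since $A$ and $\wt A$ are local, at the points of $X$ we can substitute $V=\wt V+E$ in the first relation and $\wt V=V-E$ in the second. Pairing with $\psi\in C_0^\infty(\omega)$ in the sense of distributions, we obtain
\begin{equation}\label{lin}
w\,\xi(z,s)=\eta(z,s),\qquad z\,\wt\xi(w,s)=\wt\eta(w,s)\qquad\mbox{on }X,
\end{equation}
where
\begin{align*}
\xi(z,s)&=\langle V-E-\wt\varphi,\psi\rangle,&\eta(z,s)&=\langle s\wt F-\wt A(V-E),\psi\rangle,\\
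\wt\xi(w,s)&=\langle\wt V+E-\varphi,\psi\rangle,&\wt\eta(w,s)&=\langle sF-A(\wt V+E),\psi\rangle .
\end{align*}
The functions $\xi,\eta$ are holomorphic wherever $V$ is, and $\wt\xi,\wt\eta$ wherever $\wt V$ is. For fixed $s$, all four are meromorphic in $\C$ with respect to their first variable.

By \eqref{ucp} we can choose $\psi$ such that $\langle Q_\lambda(s),\psi\rangle\not\equiv0$ for some excited $\lambda$. Then both $\xi$ and $\langle V-\varphi,\psi\rangle$ have a pole, so their product is not identically zero. By Lemma \ref{Lkey}, this product is nonzero at $(m(s_1),s_1)$ for some $s_1\in(0,\varepsilon)$. Since $\wt\xi=\langle V-\varphi,\psi\rangle$ on $X$, we obtain
\begin{equation}\label{nonzero}
\xi(m(s_1),s_1)\ne0,\qquad\wt\xi(\wt m(s_1),s_1)\ne0 .
\end{equation}

\smallskip
{\it Step 2. The sections of $X$ near $p(s_1)$ are graphs of M\"obius maps.} Put
$$
R_s(z)=\frac{\eta(z,s)}{\xi(z,s)},\qquad\wt R_s(w)=\frac{\wt\eta(w,s)}{\wt\xi(w,s)} .
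$$
By \eqref{lin} and \eqref{nonzero}, near $p(s_1)$ the set $X$ is contained in the two-dimensional complex manifold $w=R_s(z)$. Since its dimension at $p(s_1)$ is at least two, it coincides with this manifold near $p(s_1)$. Therefore there are discs $D\ni m(s_1)$ and $D'\ni s_1$ such that
\begin{equation}\label{graph}
V(z,s)=\wt V(R_s(z),s)+E(s),\qquad\wt R_s(R_s(z))=z,\qquad z\in D,\ s\in D',
\end{equation}
and the denominators in \eqref{graph} do not vanish. After shrinking $D'$ we also have
\begin{equation}\label{mm}
\wt m(s)=R_s(m(s)),\qquad s\in J:=D'\cap\R\subset(0,\varepsilon).
\end{equation}

Fix $s\in D'$. The functions $R_s$ and $\wt R_s$ are meromorphic in $\C$. By analytic continuation, $\wt R_s(R_s(z))=z$ whenever $z$ is not a pole of $R_s$. Hence $R_s$ takes each finite value at most once. By Picard's theorem $R_s$ is rational, and its degree is one. So $R_s$ is a M\"obius map.

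\smallskip
{\it Step 3. The kernel.} Let $\Sigma=\{-\lambda:\lambda\in\sigma(\wt A)\}\cup\{\infty\}$. For fixed $s\in D'$, the first identity in \eqref{graph} extends to all $z$ with $-z\notin\sigma(A)$ and $R_s(z)\notin\Sigma$, because these points form the complement of a closed countable set.

Let $\lambda^{(1)},\lambda^{(2)},\lambda^{(3)}$ be distinct excited eigenvalues. By \eqref{ucp}, for all $s\in J$ outside a countable set, the three functions $Q_{\lambda^{(j)}}(s)$ are nonzero in $\omega$. For these $s$ the function $V(\cdot,s)$ has poles at the points $-\lambda^{(j)}$, and so \eqref{graph} implies
$$
R_s(-\lambda^{(j)})\in\Sigma,\qquad j=1,2,3 .
$$
The set $\Sigma$ is countable and a M\"obius map is determined by its values at three points. Hence there is one M\"obius map $R$ such that $R_s=R$ for uncountably many $s\in J$. By \eqref{mm} and analyticity, $\wt m(s)=R(m(s))$ for all $s>0$. Letting $s\to0$ and $s\to\infty$ and using Lemma \ref{Lm} (i), we find $R(0)=0$ and $R(\infty)=\infty$. Thus $R(z)=cz$ with $c>0$, and $\wt k=ck$.

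\smallskip
{\it Step 4. The spectral components.} The function $V(z,s)-\wt V(cz,s)-E(s)$ vanishes at $(m(s),s)$, $s>0$. By Lemma \ref{Lkey} it vanishes identically. Its residue at $z=-\lambda$ gives
\begin{equation}\label{QQ}
\wt Q_{c\lambda}(s)=cQ_\lambda(s)\quad\mbox{in }\omega,\qquad\lambda>0,\ s\in\C .
\end{equation}
By \eqref{Q}, the value $s=0$ gives the first relation in \eqref{spec}. Subtracting it we obtain $\wt P_{c\lambda}\wt F(s)=cP_\lambda F(s)$ in $\omega$, which is equivalent to the second relation. \hfill$\Box$

\begin{corollary}\label{C1}
Let $\CC$, $\wt\CC$ be as in Theorem \ref{T3} and let \eqref{same} hold.
\begin{description}
\item{\rm (i)} If $\wt\Omega=\Omega$ and $\wt A=A$, then $\wt k=k$, $\wt f=f$ and $\wt\varphi=\varphi$.
\item{\rm (ii)} Let $A=-\kappa(x)\Delta+q(x)$ and $\wt A=-\wt\kappa(x)\Delta+\wt q(x)$, where the coefficients are real analytic in $\Omega$ and $\wt\Omega$, respectively. Let $f,\varphi,\wt f,\wt\varphi\ge0$. Then there is $c>0$ such that
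$$
\wt\Omega=\Omega,\qquad\wt\varphi=\varphi,\qquad(\wt k,\wt\kappa,\wt q,\wt f)=c\,(k,\kappa,q,f).
$$
\end{description}
\end{corollary}

\noindent{\it Proof}. By \eqref{QQ} and \eqref{ucp}, $\lambda$ is excited in $\CC$ if and only if $c\lambda$ is excited in $\wt\CC$. For such $\lambda$, choose $s$ with $e=Q_\lambda(s)\ne0$. Then
\begin{equation}\label{common}
Ae=\lambda e,\qquad\wt Ae=c\lambda e\qquad\mbox{in }\omega,
\end{equation}
and $e\ne0$ in a dense subset of $\omega$.

(i) From \eqref{common} we obtain $c=1$. Now Theorem \ref{T1} applies to $u-\wt u$.

(ii) From \eqref{common} we obtain $(\lambda-q)/\kappa=(c\lambda-\wt q)/\wt\kappa$ in $\omega$. Using two values of $\lambda$ we find $\wt\kappa=c\kappa$ and $\wt q=cq$ in $\omega$. By analyticity, $\wt A=cA$ in the connected component $\Omega_0$ of $\Omega\cap\wt\Omega$ that contains $\omega$.

The eigenvalues $\lambda_1$ and $\wt\lambda_1$ are simple and have positive eigenfunctions $e_1$ and $\wt e_1$. Both are excited, because both excitations are nonnegative and nonzero. Hence $\wt\lambda_1=c\lambda_1$, and by \eqref{QQ} we can normalize the eigenfunctions so that $e_1=\wt e_1$ in $\omega$. By unique continuation this holds in $\Omega_0$. A point of $\partial\Omega_0\cap\Omega$ would lie on $\partial\wt\Omega$, where $\wt e_1=0$, while $e_1>0$ in $\Omega$. So there is no such point, and $\Omega_0=\Omega$. In the same way $\Omega_0=\wt\Omega$. Finally, we divide the equation for $\wt u$ by $c$ and apply Theorem \ref{T1} to $u-\wt u$. \hfill$\Box$

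\medskip\noindent
{\bf Remark 2.} One excited eigenvalue is not enough in Theorem \ref{T3}. Let $k$ be non-exceptional and $Ae=\lambda e$, $e\ne0$. Put $\wt\lambda=\lambda/(1+\lambda)$, $\wt A=A/(1+\lambda)$, and define $\wt m$ by
$$
\frac1{\wt m(s)+\wt\lambda}=\frac1{m(s)+\lambda}+\frac1{s+1}.
$$
The right-hand side is a Stieltjes function, so its reciprocal is a complete Bernstein function \cite[Theorem 7.3]{SSV}. Since $\wt m(0+)=0$, $\wt m(\infty)=\infty$ and $\wt m(s)=o(s)$, the function $\wt m$ is the symbol of a kernel in $\KK$. By Lemma \ref{Lkey}, it is not a multiple of $m$. However, for $\varphi=\wt\varphi=0$ and $f=\wt f=(g'+g)e$ with $g\in C_0^\infty(0,t_0)$, we have $\wt u-u=ge$, which vanishes for $t>t_0$.

\subsection{Uniqueness for attenuated waves}

Lemma \ref{Lkey} is not tied to diffusion. Let $b_1,b_2\in C^\infty(\overline\Omega)$, with $b_1\ge0$ and $b_2>0$ in $\overline\Omega$. Consider
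\begin{equation}\label{wave}
b_2(x)\partial_t^2u+b_1(x)\partial_tu+\partial_t(k*u)+Au=f\quad\mbox{in }(0,\infty)\times\Omega
\end{equation}
with zero initial and Dirichlet conditions. After multiplication by $\rho$, the strength of the memory term is an arbitrary smooth positive function of $x$. Put $A_s=A+b_2s^2+b_1s$. For $\re s>0$ and $w\in D(A)$ we have
$$
\re\big[\,\overline s\,\langle(m(s)+A_s)w,w\rangle_\HH\big]\ge(\min b_2)\,|s|^2\,\re s\,\|w\|^2 .
$$
Hence $U(s)=(m(s)+A_s)^{-1}F(s)$ is the Laplace transform of a function $u$, which we call the solution of \eqref{wave}.

\begin{theorem}\label{T4}
Let $k$ be non-exceptional and let $f$ satisfy \eqref{fphi}. If the solution of \eqref{wave} vanishes in $(T,\infty)\times\omega$ for some $T>0$, then $f=0$.
\end{theorem}

\noindent{\it Proof}. The function $E(s)=U(s)|_\omega$ is entire. By the Neumann series, $(z+A_s)^{-1}F(s)$ is holomorphic near $(z,s)=(0,0)$. Lemma \ref{Lkey} shows that its restriction to $\omega$ equals $E(s)$ there. For a fixed small $s>0$, the operator $A_s$ is of the form \eqref{A}. We continue the identity in $z$ and take residues. It follows that all spectral components of $F(s)$ with respect to $A_s$ vanish in $\omega$. By \eqref{ucp}, $F(s)=0$. Since this holds for all small $s>0$, we obtain $f=0$. \hfill$\Box$

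\section{Non-uniqueness for exceptional kernels}

\begin{theorem}\label{T5}
\begin{description}
\item{\rm (i)} Let the symbol of $k\in\KK$ be an algebraic function. For every operator \eqref{A} and every ball $O\Subset\Omega$ there is a nonzero $f\in C_0^\infty((0,t_0)\times O)$ such that the solution of \eqref{eq} with $\varphi=0$ vanishes for all $t>0$, $x\notin O$.
\item{\rm (ii)} Let $N=2$, $\wt\Omega=\Omega$, $A=-\partial_1^2-\partial_2^2$, $\wt A=-\partial_1^2-2\partial_2^2$, $m(s)=s^{1/3}$, $\wt m(s)=s^{2/3}$ and $\varphi=\wt\varphi=0$. There are smooth nonzero sources $f$, $\wt f$ that satisfy \eqref{fphi}, vanish for $x\in\omega$, and give $u=\wt u$ in $(0,\infty)\times\omega$.
\end{description}
\end{theorem}

\noindent{\it Proof}. (i) We adapt the classical construction of non-radiating sources. Let $\Pi$ be an irreducible real polynomial with $\Pi(m(s),s)=0$. Take a nonzero $v\in C_0^\infty((0,t_0)\times O)$ and put $f=\Pi(-A,\partial_t)v$. We can write $\Pi(z,s)=(m(s)-z)\Pi_1(z,m(s),s)$ with a polynomial $\Pi_1$. Then
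$$
U(s)=\Pi_1(-A,m(s),s)(\mathcal Lv)(s),
$$
which vanishes outside $O$. Moreover, $P_\lambda F(s)=\Pi(-\lambda,s)P_\lambda(\mathcal Lv)(s)$. Here $\Pi(-\lambda,\cdot)\not\equiv0$, because $\Pi$ is irreducible and $m$ is not constant. Hence $f\ne0$.

(ii) The function
$$
Z(\zeta,x)=\cosh\big(x_1\sqrt{2\zeta-\zeta^2}\big)\cosh\big(x_2\sqrt{\zeta^2-\zeta}\big)
$$
is entire in $\zeta$ and satisfies $(\zeta+A)Z=(\zeta^2+\wt A)Z=0$. Put $s=\zeta^3$ and write $Z=Z_0+\zeta Z_1+\zeta^2Z_2$, where the $Z_j$ are entire in $s$. Each derivative $\partial_x^\beta Z_j$ is $O(e^{C|s|^{1/3}})$ uniformly in $\Omega$. Comparing the powers of $\zeta$ modulo three we obtain
$$
AZ_2=-Z_1,\quad AZ_1=-Z_0,\qquad\wt AZ_1=-sZ_2,\quad\wt AZ_2=-Z_0 .
$$
Therefore
\begin{equation}\label{ZZ}
(A^2-\zeta A+\zeta^2)Z_2=Z,\qquad(\wt A^2-\zeta^2\wt A+\zeta^4)Z_1=sZ .
\end{equation}

Take $\chi\in C_0^\infty(\Omega)$ with $\chi=1$ in $\omega$. Let $G$ be the Laplace transform of a nonzero function of the Gevrey class of order two with support in $(0,t_0)$. Then $|G(s)|\le CM(s)e^{-\delta|s|^{1/2}}$ for some $\delta>0$. By the Paley--Wiener theorem,
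$$
F=sG\,(s+A^3)(\chi Z_2),\qquad\wt F=G\,(s^2+\wt A^3)(\chi Z_1)
$$
are Laplace transforms of smooth sources supported in $0\le t\le t_0$. With $\zeta=s^{1/3}$, the factorization of a sum of cubes gives
$$
U=sG\,(A^2-\zeta A+\zeta^2)(\chi Z_2),\qquad\wt U=G\,(\wt A^2-\zeta^2\wt A+\zeta^4)(\chi Z_1).
$$
By \eqref{ZZ}, $U=\wt U=sGZ\not\equiv0$ in $\omega$. In particular, the sources are nonzero. The equations for $Z$ show that they vanish in $\omega$. \hfill$\Box$

\medskip
By Lemma \ref{Lexc}, infinitely many eigenvalues are excited in part (ii). Thus the assumption on the kernel cannot be removed from any of Theorems \ref{T1}--\ref{T3}. A finite sum of rational powers of $s$ is algebraic, so Lemma \ref{Lex} (ii) and Theorems \ref{T1}, \ref{T2}, \ref{T5} give a complete answer for the single-term, multi-term and distributed order models.

\begin{corollary}\label{C2}
Let $k$ have the form \eqref{dist} with a finite positive measure $b\ne0$. Uniqueness fails in IP1 if and only if $b$ is concentrated on finitely many rational points. The same holds for IP2.
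\end{corollary}

\section*{Appendix: Proof of Lemma \ref{Lmom}}

Put $g(s)=e^{sT}h(s)$ and $\delta=T-t_0>0$. Then $g$ is of exponential type in $S$ and
\begin{equation}\label{gdec}
|g(s)|\le C|s|^ne^{\delta\re s},\qquad s\in S,\ \re s\le0 .
\end{equation}
For $\lambda>0$ define
\begin{equation}\label{y}
y(\lambda)=\int_{\gamma(R,\vartheta)}\frac{g(s)}{m(s)+\lambda}\,ds .
\end{equation}
By \eqref{res}, \eqref{gdec} and Cauchy's theorem, the integral does not depend on $R\ge1$ or $\vartheta\in(\pi/2,\theta]$.

\smallskip
{\it Step 1. $y$ decays faster than any exponential.} We insert
$$
\frac1{m+\lambda}=\sum_{l<j}\frac{(-m)^l}{\lambda^{l+1}}+\frac{(-m)^j}{\lambda^j(m+\lambda)}
$$
into the integral over $\gamma$. By \eqref{mom} and \eqref{res},
$$
\lambda^{j+1}|y(\lambda)|\le C\int_\gamma|g|\,|m|^j\,|ds|,\qquad j\ge0,
$$
with $C$ independent of $j$ and $\lambda$. Multiplying by $a^j/j!$ and summing over $j$, we obtain
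\begin{equation}\label{super}
\lambda e^{a\lambda}|y(\lambda)|\le C\int_\gamma|g|\,e^{a|m|}\,|ds|\qquad\mbox{for every }a>0 .
\end{equation}
The last integral is finite by \eqref{gdec}, since $m(s)=o(|s|)$ in $S$.

\smallskip
{\it Step 2. $y=0$.} By Lemma \ref{Lm} (ii), the integral over $\gamma(1,\vartheta)$ is holomorphic in $|\Arg\lambda|<\pi-\vartheta$. Letting $\vartheta\downarrow\pi/2$, we extend $y$ to $\re\lambda>0$.

Let $\re\lambda\ge1$ and take $\vartheta=\pi/2+\varepsilon$ with $\varepsilon=1/(2|\lambda|)$. Then $|\Arg\lambda|\le\pi/2-2\varepsilon$, so on $\gamma(1,\vartheta)$ we have $|m(s)+\lambda|\ge|\lambda|\sin\varepsilon\ge1/\pi$. Therefore
$$
|y(\lambda)|\le C+C\int_1^\infty r^ne^{-\delta r\sin\varepsilon}dr\le C_0|\lambda|^{n+1}.
$$
For $a>0$, the function $e^{a(\lambda-1)}\lambda^{-n-1}y(\lambda)$ is of exponential type in $\re\lambda\ge1$. It is bounded by $C_0$ on the line $\re\lambda=1$, and it is bounded on $[1,\infty)$ by \eqref{super}. We apply the Phragm\'en--Lindel\"of principle first in the two quadrants and then in the half-plane. It shows that this function is bounded by $C_0$ in the whole half-plane. Letting $a\to\infty$ we obtain $y=0$.

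\smallskip
{\it Step 3. $g$ is polynomially bounded on $[2,\infty)$.} Let $\sigma\ge2$ and $R>\sigma$. By Lemma \ref{Lm}, the set $m(\gamma(R,\theta))$ is closed and meets the real axis only at $m(R)$. Hence the integral \eqref{y} over $\gamma(R,\theta)$ is real analytic for $\lambda>-m(R)$. It vanishes for $\lambda>0$, so it also vanishes at $\lambda=-m(\sigma)$.

Again by Lemma \ref{Lm}, the only zero of $m(s)-m(\sigma)$ in $S$ is the simple zero $s=\sigma$. Moving the contour to $\gamma$, we obtain
\begin{equation}\label{gsig}
g(\sigma)=-\frac{m'(\sigma)}{2\pi i}\int_\gamma\frac{g(s)}{m(s)-m(\sigma)}\,ds .
\end{equation}
To estimate the denominator we write
$$
m(s)-m(\sigma)=(s-\sigma)\int\frac{r\,d\mu(r)}{(s+r)(\sigma+r)} .
$$
For $s\in\gamma$ we have $|s-\sigma|\ge1$, $|s+r|\le|s|(1+r)$ and $\sigma+r\le\sigma(1+r)$. The integrand takes its values in an angle of opening $\theta$. So \eqref{sec} gives
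$$
|m(s)-m(\sigma)|\ge\cos(\theta/2)\,\frac{m'(1)}{|s|\,\sigma}.
$$
Since $m'(\sigma)\le m'(1)$, the relations \eqref{gsig} and \eqref{gdec} imply $|g(\sigma)|\le C\sigma$.

\smallskip
{\it Step 4. $g=0$.} The function $g_0(s)=s^{-n}g(s)$ is of exponential type in $S$. It is bounded on $[1,\infty)$, on the arc $|s|=1$, and in $S\cap\{\re s\le0\}$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants, it is bounded in $S$.

The set $S$ contains the half-plane $\re(se^{-i\pi/4})\ge1$, whose boundary is $s(\tau)=e^{i\pi/4}(1+i\tau)$, $\tau\in\R$. By \eqref{gdec}, $g_0(s(\tau))$ decays exponentially as $\tau\to+\infty$. Hence
$$
\int_\R\frac{\log|g_0(s(\tau))|}{1+\tau^2}\,d\tau=-\infty .
$$
For a nonzero bounded holomorphic function in a half-plane this integral is finite \cite{Koosis}. Therefore $g_0=0$, and $h=0$. \hfill$\Box$

\end{document}
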